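\documentclass{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lotimes}{\otimes^{\mathbb{L}}}
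\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Bousfield Localization and Algebras without Transferred Model Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of White states that a left Bousfield localization preserves algebras over an operad when those algebras inherit semi-model structures before and after localizing. This hypothesis fails for commutative differential graded algebras unless the ground ring contains $\Q$. We prove a preservation theorem that contains White's and requires a semi-model structure on only one side of a fracture square.

We apply it to chain complexes over a noetherian ring. There White's hypothesis is needed only after inverting the primes $p$ at which the localization takes $p$-torsion modules to connective complexes. Over rings essentially of finite type over $\Z$ or a field, among others, we show that this is sharp, and we determine exactly which localizations preserve algebras over a given simplicial operad. In particular, over such rings a localization that preserves commutative algebras preserves algebras over every operad. Every monoidal localization of chain complexes of abelian groups does so.
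\end{abstract}

\maketitle

\section{Introduction}

Inverting a prime, completing along an ideal, and restricting to an open subscheme are all instances of left Bousfield localization \cite{bousfield,hirschhorn}. One usually wants to perform these operations on objects that carry a multiplication, and to keep the multiplication. Homotopy coherent structures tend to survive \cite{CGMV}. Strict structures are more delicate, as Hill's example in equivariant spectra shows \cite[Section 5]{white}.

The basic result on this question is due to White \cite[Theorem 1 and Corollary 3.4]{white}. If the algebras over an operad $P$ inherit semi-model structures from a monoidal model category $\M$ and from a monoidal localization $L_\C(\M)$, then $L_\C$ preserves $P$-algebras. White and Yau extended this to colored operads \cite{white-yau}. Batanin and White proved a converse under a compactness hypothesis \cite{batanin-white}, and related lifting criteria appear in \cite{CRT,GRSO}. These theorems assume a transferred model or semi-model structure on $P$-algebras in $\M$. For the commutative operad in chain complexes no such structure exists unless the ground ring contains $\Q$ (Proposition \ref{prop:no-transfer}). The purpose of this paper is to prove preservation theorems beyond the range of that assumption, and to find out exactly how far they extend in chain complexes.

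Section \ref{sec:prelim} fixes terminology. In Section \ref{sec:general} we prove the following general statement.

\begin{main}\label{main:general}
Let $P$ be an operad in a symmetric monoidal model category $\M$, and let $L_\C(\M)$ be a left Bousfield localization. Let $R$ be a commutative monoid in $\M$, and let $\eta:\mathrm{id}\to\Phi$ be a monoidal transformation of lax symmetric monoidal endofunctors of $\M$. Suppose that, for every $X$, the object $\Phi X$ is local and the square
\begin{equation}\label{eq:fracture}
\vcenter{\xymatrix{X\ar[r]\ar[d]&\Phi X\ar[d]\\ R\otimes X\ar[r]&R\otimes\Phi X}}
\end{equation}
is homotopy cartesian in $L_\C(\M)$. If $P$-algebras in $R$-modules have a semi-model structure whose weak equivalences and fibrations forget to weak equivalences and fibrations of $L_\C(\M)$, then $L_\C$ preserves $P$-algebras.
\end{main}

White's theorem is the case in which $R$ is the unit and $\Phi$ is constant at the terminal object. To go further one must construct interesting functors $\Phi$, and Section \ref{sec:connective} does this for the category $\Ch(k)$ of unbounded chain complexes over a noetherian commutative ring $k$. Call a complex \emph{connective} if it has no homology in negative degrees. Say that a localization $L$ is \emph{connective at} a prime number $p$ if $LN$ is connective for every $k$-module $N$ with $pN=0$. Section \ref{sec:arbitrary} shows that such primes can be ignored.

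\begin{main}\label{main:sufficient}
Let $k$ be noetherian, and let $L$ be a monoidal Bousfield localization of $\Ch(k)$ that is connective at every prime in a set $\Pi$. Let $P$ be an operad in $\Ch(k)$. If $P$-algebras inherit a semi-model structure from the induced localization of $\Ch(k[1/\Pi])$, then $L$ preserves $P$-algebras. This applies to every $P$ that becomes $\Sigma$-cofibrant over $k[1/\Pi]$, and to every $P$ whatsoever if $\Pi$ contains all primes.
\end{main}

In Section \ref{sec:necessary} we prove the converse. For an operad $P$ in simplicial sets, let $\Pi(P)$ be the set of primes $p$ such that some vertex of some $P(n)$ is fixed by an element of order $p$ in $\Sigma_n$. This set is empty for $A_\infty$- and $E_\infty$-operads and contains all primes for the commutative operad. We use the following condition on a noetherian ring $k$, in which $F_*$ is restriction of scalars along Frobenius.
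\begin{itemize}
\item[(F)] For every prime $p$, the ring $k/pk$ has finite Krull dimension, and each domain $D$ that is a quotient of $k/pk$ admits a nonzero $D$-linear map $F_*D\to D$.
\end{itemize}
It holds for rings essentially of finite type over $\Z$ or over a field, for complete local rings, and whenever each $k/pk$ has finite Frobenius (Lemma \ref{lem:F}).

\begin{main}\label{main:classification}
Let $k$ be a noetherian ring satisfying \textup{(F)}, let $L$ be any left Bousfield localization of $\Ch(k)$, and let $P$ be a simplicial operad with $P(n)\neq\emptyset$ for some $n\geq2$. Then $L$ preserves $P$-algebras if and only if $L$ is monoidal and is connective at every prime in $\Pi(P)$. In particular, $L$ preserves commutative differential graded algebras if and only if it preserves algebras over every operad in $\Ch(k)$. For smashing localizations, condition \textup{(F)} may be omitted.
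\end{main}

By comparison, White's hypothesis can hold for such a $P$ only when all primes in $\Pi(P)$ are invertible in $k$, in which case the connectivity condition is vacuous. Section \ref{sec:applications} gives applications. For example, all monoidal localizations of $\Ch(k)$ preserve algebras over all operads if and only if $\dim k/pk\leq1$ for every $p$. We do not know whether (F) can be removed from Theorem \ref{main:classification} in general. For an individual operad that is not simplicial, such as the Lie operad, we prove only sufficiency.

Several ingredients are classical. We use Neeman's classification of localizations \cite{neeman} throughout, and Lemma \ref{lem:flat} is a variant of the description of localizations by iterated completions due to Nakamura and Yoshino \cite{NY}. The obstruction in Section \ref{sec:necessary} is the Steenrod operation $P^0$, familiar from the commutative cochain problem; its identification with Frobenius goes back to \cite{may,priddy}. Multiplicative models are known for particular localizations, notably for derived completions of connective commutative differential graded rings \cite{shaul}. The main new tool is Theorem \ref{thm:lax}, which constructs a strictly symmetric model for every localization that takes modules to connective complexes.

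\section{Preliminaries}\label{sec:prelim}

Let $\M$ be a cofibrantly generated symmetric monoidal model category, and let $\C$ be a set of maps for which $L_\C(\M)$ exists. The fibrant objects and weak equivalences of $L_\C(\M)$ are the \emph{local objects} and \emph{local equivalences}. A \emph{localization map} is a local equivalence with local target. An algebra over an operad $P$ is \emph{cofibrant} if it has the left lifting property against all homomorphisms that are trivial fibrations in $\M$. This makes sense without any model structure on algebras.

\begin{convention}\label{conv}
We assume that every $P$-algebra is the target of a trivial fibration from a cofibrant $P$-algebra. This holds under White's hypotheses. It also holds whenever $\M$ is combinatorial, by the small object argument.
\end{convention}

\begin{defn}
The localization $L_\C$ \emph{preserves $P$-algebras} if every cofibrant $P$-algebra $E$ admits a homomorphism $E\to\widetilde E$ that is a localization map in $\M$.
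\end{defn}

This is the second clause of \cite[Definition 3.1]{white}. The first clause asks that the localization of any algebra be weakly equivalent to an algebra, and follows by cofibrant replacement. Semi-model categories are those of \cite[Definition 3.3]{white}. They satisfy the model category axioms, except that lifting and factorization for trivial cofibrations are available only when the domain is cofibrant.

We give $\Ch(k)$ the projective model structure \cite[Section 2.3]{hovey} and write $\D(k)$ for its homotopy category. Grading is homological, $H^i=H_{-i}$, and $k[d]$ is a copy of $k$ in degree $d$. A complex is \emph{exact} if its homology vanishes. A simplicial operad acts on complexes through its normalized chains. Since it maps to the commutative operad, it acts on every commutative differential graded algebra.

A localization of $\Ch(k)$ is monoidal if and only if its local objects are closed under suspension \cite[Theorem 4.5 and Proposition 5.4]{white}. In that case the localized model category is stable. The \emph{acyclic} complexes, those locally equivalent to $0$, then form a localizing subcategory of $\D(k)$, which is a tensor ideal. We write $k(\p)$ for the residue field at a prime ideal $\p$.

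\begin{theorem}[{Neeman \cite[Theorem 2.8]{neeman}}]\label{thm:neeman}
Let $k$ be noetherian. Every localizing subcategory of $\D(k)$ has the form
\[\{X \mid X\lotimes k(\p)=0\text{ for all }\p\in S\}\]
for a unique subset $S\subset\Spec k$. It is generated by the $k(\q)$ with $\q\notin S$.
\end{theorem}

We write $L_S$ for the monoidal localization with these acyclics. Its local equivalences are closed under filtered colimits. A map $k\to k'$ of noetherian rings gives an \emph{induced localization} $L_{S'}$ of $\Ch(k')$, where $S'$ is the preimage of $S$.

\begin{lemma}\label{lem:base}
Restriction of scalars $L_{S'}\Ch(k')\to L_S\Ch(k)$ is right Quillen and preserves local equivalences. Hence the localization of a complex of $k'$-modules may be computed over either ring.
\end{lemma}

\begin{proof}
If $\p'$ lies over $\p$, then $k'(\p')$ is a vector space over $k(\p)$. So derived extension of scalars preserves acyclics, by their first description in Theorem \ref{thm:neeman}, and the Quillen adjunction descends to the localizations. Restriction preserves acyclics by their second description.
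\end{proof}

Finally, suppose $p\in\Pi(P)$. After renumbering inputs, there is a vertex $\theta\in P(n)$ fixed by a permutation that restricts to the cycle $(1\,2\cdots p)$ on the first $p$ inputs. If $B$ is a $P$-algebra and $z\in B$ is a cycle of degree $0$, then
\begin{equation}\label{eq:m}
m:B^{\otimes p}\to B,\qquad m(b_1,\dots,b_p)=\theta(b_1,\dots,b_p,z,\dots,z)
\end{equation}
is a chain map that is invariant under the cyclic group $C_p$.

\section{Preservation via Fracture Squares}\label{sec:general}

We first record why a new preservation theorem is needed. For the commutative operad this observation is well known.

\begin{proposition}\label{prop:no-transfer}
Let $P$ be a simplicial operad. If some $p\in\Pi(P)$ is not invertible in $k$, then $P$-algebras do not inherit a semi-model structure from $\Ch(k)$.
\end{proposition}

\begin{proof}
Let $X$ be the complex with basis $z,x,y$, where $|z|=0$, $dz=0$ and $dx=y$. Take $|x|=2$ if $p$ is odd and $|x|=1$ if $p=2$. If the semi-model structure existed, the free algebra functor would send the trivial cofibration $kz\to X$ to a quasi-isomorphism. The summand $Y$ of the free algebra on $X$ of arity $n$ and total weight $p$ in $x,y$ would then be exact. Consider $w=m(x,\dots,x)\in Y$. Its image in the corresponding summand of $\Sym X$ is $x^pz^{n-p}$, which lies in the top degree.

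If $p=2$, then $dw=0$ and $x^2z^{n-2}$ generates a copy of $k/2k\neq0$. So $w$ is not a boundary.

If $p$ is odd, choose a prime ideal $\p\ni p$. The terms of $Y$ are sums of copies of $k$ and $k/2k$, so $Y_\p$ is a bounded below complex of free modules. If it were exact, then $Y\otimes k(\p)$ would be exact too. But $dw=p\,m(y,x,\dots,x)$, so $w$ is a cycle in $Y\otimes k(\p)$, and its image $x^pz^{n-p}$ is not a boundary.
\end{proof}

Theorem \ref{main:general} confines the use of a semi-model structure to the bottom row of the square \eqref{eq:fracture}.

\begin{proof}[Proof of Theorem \ref{main:general}]
Let $\mathcal A$ be the semi-model category of $P$-algebras in $R$-modules, and let $E$ be a cofibrant $P$-algebra in $\M$. Since $\Phi$ and $\eta$ are symmetric monoidal, the square \eqref{eq:fracture} for $X=E$ is a square of $P$-algebras. The functor $R\otimes-$ is left adjoint to the forgetful functor from $\mathcal A$ to $P$-algebras, and the latter preserves trivial fibrations. So $R\otimes E$ is cofibrant in $\mathcal A$.

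Choose a trivial fibration $Q\to R\otimes\Phi E$ in $\mathcal A$ with $Q$ cofibrant, and a fibrant replacement $Q\to Q'$. Lift $R\otimes\eta_E$ to a map $R\otimes E\to Q$. Factor the composite $R\otimes E\to Q'$ as a trivial cofibration $R\otimes E\to N$ followed by a fibration $N\to Q'$. Set
\[E'=\Phi E\times_{R\otimes\Phi E}Q,\qquad \widetilde E=E'\times_{Q'}N.\]
These are $P$-algebras, and the maps already chosen give homomorphisms $E\to E'$ and $E\to\widetilde E$. The map $E'\to\Phi E$ is a trivial fibration, so $E'$ is local. The map $\widetilde E\to E'$ is a fibration in $L_\C(\M)$, so $\widetilde E$ is local.

We have objectwise local equivalences of squares
\[
\vcenter{\xymatrix@=1.4pc{E\ar[r]\ar[d]&\Phi E\ar[d]\\R\otimes E\ar[r]&R\otimes\Phi E}}
\quad\longleftarrow\quad
\vcenter{\xymatrix@=1.4pc{E\ar[r]\ar[d]&E'\ar[d]\\R\otimes E\ar[r]&Q}}
\quad\longrightarrow\quad
\vcenter{\xymatrix@=1.4pc{E\ar[r]\ar[d]&E'\ar[d]\\N\ar[r]&Q'.}}
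\]
Hence the last square is homotopy cartesian in $L_\C(\M)$. In that square $E'$, $N$ and $Q'$ are fibrant and $N\to Q'$ is a fibration, so $\widetilde E$ is the homotopy pullback. Therefore $E\to\widetilde E$ is a local equivalence.
\end{proof}

\section{Connective Localizations}\label{sec:connective}

In this section $k$ is noetherian and $L=L_S$. The functors $\Phi$ that we use in Theorem \ref{main:general} come from the following result.

\begin{theorem}\label{thm:lax}
Suppose that $LN$ is connective for every $k$-module $N$. Then there are a lax symmetric monoidal functor $\Phi:\Ch(k)\to\Ch(k)$ and a monoidal transformation $\eta:\mathrm{id}\to\Phi$ such that every $\eta_X$ is a localization map.
\end{theorem}

Subsection \ref{sub:flat} computes $L$ on flat modules, and Subsection \ref{sub:resolution} constructs the resolutions from which $\Phi$ is built. Neither uses the hypothesis of the theorem.

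\subsection{Localizations of flat modules}\label{sub:flat}

For a $k$-module $N$, put
\[TN=\prod_{\p\in S}\ \lim_n N_\p/\p^nN_\p .\]
This is the monad of the adjunction between $k$-modules and families, indexed by $\p\in S$, of $\p$-adically complete $k_\p$-modules. The same formula defines a monad on commutative $k$-algebras. Completions of flat modules over a noetherian ring are flat \cite[Tag 0912]{stacks}, and so are products of flat modules. Thus $T$ preserves flatness.

We write $T^{\bullet+1}N$ for the standard cosimplicial object of this monad, and also for its cochain complex. Let $K_\p$ be the Koszul complex over $k_\p$ on a finite set of generators of $\p$.

\begin{lemma}\label{lem:flat}
If $N$ is flat, then $N\to T^{\bullet+1}N$ is a localization map. In particular, $H_i(LN)=0$ for $i>0$.
\end{lemma}

\begin{proof}
For $\p\in S$, every $k(\p)$-vector space is local by adjunction. Local objects are closed under extensions and homotopy limits, so every value of $T$ is local. The complex $T^{\bullet+1}N$ is the limit of the surjective tower of its bounded quotients, so it is local too.

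Let $Y$ be the augmented complex $N\to TN\to T^2N\to\cdots$, and let $\p\in S$. Projection to the factor indexed by $\p$ gives a natural retraction $TN\otimes k(\p)\to N\otimes k(\p)$ of the unit. This provides a contracting homotopy for the underived tensor product $Y\otimes k(\p)$. The terms of $Y$ are flat, so $Y\otimes N'$ is exact for every $k_\p$-module $N'$ of finite length. Filtering $K_\p$ by its canonical truncations shows that $Y\otimes K_\p$ is exact. As $K_\p$ is a bounded complex of flat modules, $Y\lotimes K_\p=0$. Finally, $k(\p)$ is a summand of $K_\p\lotimes k(\p)$, so $Y\lotimes k(\p)=0$.
\end{proof}

\begin{lemma}\label{lem:free}
Suppose that $k$ has finite Krull dimension and that $LV$ is connective for every free module $V$. Then $LN$ is connective for every module $N$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:flat}, $LV\simeq H_0(LV)$ for free $V$. Let $V_\bullet$ be a free resolution of $N$, and let $Y$ be the complex with terms $H_0(LV_i)$. The map $V_\bullet\to Y$ is a local equivalence, as one sees on the subcomplexes in degrees $\leq n$ and then in the colimit. It remains to show that $Y$ is local.

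By Theorem \ref{thm:neeman}, the $K_\q$ with $\q\notin S$ generate the acyclics. Flat $k$-modules have finite projective dimension \cite[Seconde partie, 3.2.7]{RG}, so $K_\q$ is quasi-isomorphic to a bounded complex of projectives. The bounded subcomplex $Y_{\leq n}$ is local. Hence $\Hom_{\D(k)}(K_\q[i],Y)\cong\Hom_{\D(k)}(K_\q[i],Y/Y_{\leq n})$, and this vanishes for large $n$.
\end{proof}

\subsection{Commutative resolutions of functors}\label{sub:resolution}

Fix an uncountable regular cardinal $\kappa$. Let $\V$ be a small model of the symmetric monoidal $k$-linear category of free modules of rank less than $\kappa$. Consider the abelian category of $k$-linear functors from $\V$ to $k$-modules, with Day's convolution product $\circledast$ \cite{day}. The representable functors $h_V=\Hom(V,-)$ are projective, and $h_V\circledast h_{V'}\cong h_{V\otimes V'}$. The unit is the inclusion $h_k$, and commutative monoids are lax symmetric monoidal $k$-linear functors. Call a functor \emph{free} if it is a direct sum of representables.

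\begin{lemma}\label{lem:sym}
The free commutative monoid on a free functor is free.
\end{lemma}

\begin{proof}
Symmetric powers of a direct sum are sums of products of symmetric powers, so it suffices to treat $\Sym^n(h_V)$. If $V$ has basis $I$, then this functor sends $N$ to the coinvariants $(N^{I^n})_{\Sigma_n}$. Coinvariants for a finite group commute with arbitrary products of modules. Decomposing $I^n$ into orbits therefore gives a natural isomorphism
\[(N^{I^n})_{\Sigma_n}\cong\prod_{O\in I^n/\Sigma_n}(N^O)_{\Sigma_n}\cong N^{I^n/\Sigma_n}.\]
So $\Sym^n(h_V)$ is represented by the free module on $I^n/\Sigma_n$.
\end{proof}

\begin{lemma}\label{lem:resolution}
Let $G$ be a lax symmetric monoidal $k$-linear functor from $\V$ to $k$-modules. There are a lax symmetric monoidal $k$-linear functor $Q:\V\to\Ch(k)$ and a monoidal quasi-isomorphism $Q\to G$, such that $Q$ vanishes in negative degrees and is free in each degree.
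\end{lemma}

\begin{proof}
The forgetful functor from commutative monoids to families of sets indexed by the objects of $\V$ has a left adjoint. Its values are free functors by Lemma \ref{lem:sym}. Let $G_\bullet\to G$ be the associated cotriple resolution. For each $V$ the augmented simplicial set $G_\bullet(V)\to G(V)$ has an extra degeneracy. So the unnormalized chain complex $Q$ of $G_\bullet$ is a free resolution of $G$. The Eilenberg--Mac Lane shuffle map is associative, unital and symmetric, and hence makes $Q$ lax symmetric monoidal.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lax}}

Let $Z$ be a free resolution of the acyclic module $N_0=\bigoplus_{\q\notin S}k(\q)$. Choose $\kappa$ larger than the ranks of its terms. Write $GN=H_0(LN)$ for any module $N$.

For $V\in\V$, the hypothesis and Lemma \ref{lem:flat} show that $V\to GV$ is a localization map. The map $V\otimes V'\to GV\lotimes GV'$ is a local equivalence. Hence $V\otimes V'\to G(V\otimes V')$ extends uniquely over $GV\lotimes GV'$, and thus over its zeroth homology $GV\otimes GV'$. By uniqueness, these extensions make $G$ a lax symmetric monoidal $k$-linear functor on $\V$.

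We claim that the complex $GZ$, obtained by applying $G$ in each degree, is exact. Break $Z$ into short exact sequences $0\to N_{i+1}\to Z_i\to N_i\to0$. Suppose that $LN_i$ has homology only in degree $0$, as is the case for $LN_0=0$. The triangle $LN_{i+1}\to LZ_i\to LN_i$ shows that $LN_{i+1}$ has no homology in positive degrees, and it is connective by hypothesis. By induction, all the sequences $0\to GN_{i+1}\to GZ_i\to GN_i\to0$ are exact. Since $GN_0=0$, the claim follows.

Choose $Q\to G$ as in Lemma \ref{lem:resolution}. For a complex $X$, define
\[\Phi_1X=\int^{V\in\V}\Hom(V,X)\otimes Q(V),\]
where the coend is $k$-linear. The products of $Q$ and the pairings
\[\Hom(V,X)\otimes\Hom(V',X')\to\Hom(V\otimes V',X\otimes X')\]
make $\Phi_1$ lax monoidal. It is symmetric because $Q$ is, and because the symmetry $V\otimes V'\to V'\otimes V$ is a morphism of $\V$, which the coend identifies. The unit $h_k\to Q$ induces a monoidal transformation $X=\Hom(k,X)\to\Phi_1X$. We need two properties.

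\emph{(a) The map $X\to\Phi_1X$ is a local equivalence.} For a complex $M$ of $k$-linear presheaves on $\V$, consider the map
\[M(k)\longrightarrow\int^VM(V)\otimes Q(V).\]
Both sides preserve direct sums and cones. They also preserve quasi-isomorphisms, since $Q$ is a bounded below complex of free functors. The complexes $M$ for which the map is a local equivalence therefore form a localizing subcategory of the derived category of presheaves. For $M=\Hom(-,V)$ the map is $V\to Q(V)\simeq GV$. So this subcategory contains the representables, which generate. Now take $M=\Hom(-,X)$.

\emph{(b) The complex $\Phi_1(Z[n])$ is exact for every $n$.} Each $\Hom(-,Z_i)$ is representable. So $\Phi_1Z$ is the total complex of the first quadrant double complex $Q(Z_\bullet)$, and this is quasi-isomorphic to $GZ$. The functor $\Phi_1$ commutes with shifts.

Define $\Phi_{\alpha+1}=\Phi_1\Phi_\alpha$, take colimits at limit ordinals, and put $\Phi=\Phi_\kappa$. Composites and filtered colimits of lax symmetric monoidal functors are lax symmetric monoidal. The resulting transformation $\eta$ is monoidal, and it is a local equivalence by (a).

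Any chain map $Z[n]\to\Phi X$ factors through some $\Phi_\alpha X$ with $\alpha<\kappa$. By naturality, its composite into $\Phi_{\alpha+1}X$ factors through $\Phi_1(Z[n])$, and so it is null-homotopic by (b). Since $Z$ is cofibrant and generates the acyclics, $\Phi X$ is local. \qed

\section{Preservation of Algebras over Arbitrary Operads}\label{sec:arbitrary}

We now combine Theorems \ref{main:general} and \ref{thm:lax}. Let $k$ be noetherian, and let $L_S$ be connective at every prime in $\Pi$. Put
\[R=k[1/\Pi],\qquad S_0=\{\p\in S\mid \p\text{ contains some }p\in\Pi\}.\]

\begin{lemma}\label{lem:complete}
The complex $Y=L_{S_0}N$ is connective for every $k$-module $N$.
\end{lemma}

\begin{proof}
For $p\in\Pi$, write $X/\!\!/p$ for the cone of multiplication by $p$ on $X$. The complex $L_S(N/\!\!/p)\simeq(L_SN)/\!\!/p$ admits no nonzero map in $\D(k)$ from a shift of $k(\q)$ if $\q\notin S$, nor if $p\notin\q$. So it is $S_0$-local, and hence it is $Y/\!\!/p$. The homology of $N/\!\!/p$ lies in degrees $0$ and $1$ and is killed by $p$. Thus $Y/\!\!/p$ is connective, and $H_iY$ is $p$-divisible for $i<0$.

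On the other hand, $R$ is $S_0$-acyclic, so $\RHom_\Z(\Z[1/\Pi],Y)=\RHom_k(R,Y)=0$. In $\D(\Z)$ each $H_i(Y)[i]$ is a summand of $Y$, so $\Hom(\Z[1/\Pi],H_iY)=0$. Every element of a group that is divisible by all primes in $\Pi$ lies in the image of a homomorphism from $\Z[1/\Pi]$. Therefore $H_iY=0$ for $i<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:sufficient}]
Let $\Phi$ be the functor given by Theorem \ref{thm:lax} for $L_{S_0}$. Its values are $S_0$-local, hence $S$-local. To see that \eqref{eq:fracture} is homotopy cartesian in the stable model category $L_S\Ch(k)$, apply $-\lotimes k(\p)$ for $\p\in S$. If $\p\in S_0$, the top map becomes an isomorphism and the bottom row becomes zero. If $\p\notin S_0$, both vertical maps become isomorphisms. So the total cone of the square is acyclic. By Lemma \ref{lem:base}, the assumed semi-model structure is of the kind required in Theorem \ref{main:general}. Hence $L_S$ preserves $P$-algebras.

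If $R\otimes P$ is $\Sigma$-cofibrant, then the semi-model structure exists by Spitzweck's theorem for $\Sigma$-cofibrant operads in a monoidal model category \cite{spitzweck}; see \cite[Theorem 5.1]{white}.

If $\Pi$ contains all primes, then $R$ is a $\Q$-algebra and every operad gives a transferred model structure (compare \cite{PS}). We recall the reason. A trivial cofibration $j$ of the localized category is a degreewise split injection whose cokernel $Z$ is cofibrant and acyclic. A pushout of the free algebra map on $j$ is a countable composite of pushouts of maps $Y_n\otimes_{\Sigma_n}j^{\square n}$ with $n\geq1$, for certain complexes $Y_n$ with $\Sigma_n$-action \cite[Section 7]{harper}. Since $n!$ is invertible, such a map is a retract of $Y_n\otimes j^{\square n}$. The latter is an injection with acyclic cokernel $Y_n\otimes Z^{\otimes n}$. Injections with acyclic cokernel are closed under retracts, pushouts and transfinite composition, so the transfer theorem \cite[Theorem 11.3.2]{hirschhorn} applies.
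\end{proof}

\begin{remark}
When $L$ is connective at all primes, every algebra $E$, cofibrant or not, admits a homomorphism that is a localization map. Indeed, $P$-algebras under $E$ are the algebras over the enveloping operad of $E$, and $E$ is the initial such algebra.
\end{remark}

\section{Bousfield Localization and Steenrod Operations}\label{sec:necessary}

This section supplies the necessary conditions in Theorem \ref{main:classification}.

\begin{theorem}\label{thm:necessary}
Let $k$ be noetherian, and let $P$ be a simplicial operad with $P(n)\neq\emptyset$ for some $n\geq2$. Suppose that a left Bousfield localization $L$ of $\Ch(k)$ preserves $P$-algebras.
\begin{enumerate}
\item $L$ is monoidal.
\item If $p\in\Pi(P)$ and $k'$ is a noetherian $k/pk$-algebra satisfying \textup{(F)}, then $LN$ is connective for every $k'$-module $N$.
\end{enumerate}
\end{theorem}

We apply the hypothesis only to commutative differential graded algebras $A$. For such an $A$ it gives homomorphisms of $P$-algebras
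\begin{equation}\label{eq:zigzag}
A\xleftarrow{\ q\ }E\xrightarrow{\ r\ }B,
\end{equation}
where $q$ is a surjective quasi-isomorphism and $r$ is a localization map. Choose a cycle $z\in E$ with $q(z)=1$, and write $z$ also for its image in $B$.

\begin{proof}[Proof of Theorem \ref{thm:necessary}(1)]
Let $X$ be local. Let $A=k[u^{\pm1}]\oplus X[u^{\pm1}]$ be the square-zero extension with $|u|=2$. Choose a vertex $\theta\in P(n)$ with $n\geq2$, and cycles $u_\pm\in E$ lifting $u^{\pm1}$. The formula $\alpha_\pm=\theta(u_\pm,-,z,\dots,z)$ defines compatible chain maps of degree $\pm2$ on $A$, $E$ and $B$. They are mutually inverse on $A$, and hence on $E$ in $\D(k)$. Since $r$ is a localization map, both composites on $B$ are the identity in $\D(k)$.

Thus $B[1]\cong B[-1]$, which is local because local objects are closed under loops. The local object $X$ is a retract of $A$, hence of $B$ in $\D(k)$. So $X[1]$ is local.
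\end{proof}

\subsection{Vanishing of Frobenius}

Let $W$ be the standard free resolution of $\Z$ over $\Z[C_p]$, with one generator $e_j$ in each degree $j\geq0$. Let $C$ be the normalized cochain complex of a cosimplicial commutative $k/pk$-algebra. The Eilenberg--Zilber construction gives a natural $C_p$-invariant $k$-linear chain map
\[\zeta:W\otimes C^{\otimes p}\to C;\]
see \cite{HS} and \cite[Sections 7 and 8]{may}. It is the composite of a natural map from $W\otimes C^{\otimes p}$ to the cochains of the levelwise tensor power with the multiplication. For a constant algebra, it is given by the augmentation of $W$ and the product.

For a cocycle $x$ of degree $i$, put $\delta_j(x)=[\zeta(e_j\otimes x^{\otimes p})]$. Then
\begin{equation}\label{eq:P0}
\delta_{(p-1)i}(x)=c_i\,[x^p]\qquad\text{for some }c_i\in\F_p^\times,
\end{equation}
where $x^p$ is the levelwise power \cite{may,priddy}. Indeed, the cosimplicial $\F_p$-vector space freely generated by a normalized $i$-cocycle is one-dimensional in degree $i$. Naturality therefore gives \eqref{eq:P0} for some universal scalar $c_i$. This scalar is nonzero because, on the cohomology of spaces, $\delta_{(p-1)i}$ is a unit multiple of $P^0=\mathrm{id}$ (of $Sq^0$ if $p=2$).

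\begin{proposition}\label{prop:frobenius}
Assume the hypotheses of Theorem \ref{thm:necessary}, and let $p\in\Pi(P)$. Let $D$ be a noetherian $k/pk$-algebra, with the monad $T$ of its induced localization. If $A_0$ is a flat commutative $D$-algebra, then Frobenius induces zero on $H^i(T^{\bullet+1}A_0)$ for all $i>0$.
\end{proposition}

\begin{proof}
Let $C_0$ be the normalized cochain complex of $T^{\bullet+1}A_0$, and let $x$ be a cocycle of degree $i>0$. If $p=2$ and $i$ is odd, put $\Lambda=\F_2[v]/(v^3)$ with $|v|=1$. Otherwise put $\Lambda=\F_p$ and $v=1$. Set
\[A=A_0\otimes_{\F_p}\Lambda,\qquad C=C_0\otimes_{\F_p}\Lambda,\qquad y=xv,\]
and extend $\zeta$ multilinearly over $\Lambda$, so that $\delta_j(y)=\delta_j(x)v^p$. If $d$ is the homological degree of $y$, then $C_p$ acts trivially on $k[d]^{\otimes p}$; this is the reason for introducing $v$. By Lemmas \ref{lem:base} and \ref{lem:flat}, the map $\iota:A\to C$ is a localization map. Form \eqref{eq:zigzag}, and let $g:B\to C$ be the isomorphism in $\D(k)$ with $gr=\iota q$.

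Let $\DD$ be the functor on $\D(k)$ given on cofibrant complexes by $\DD X=W\otimes_{C_p}X^{\otimes p}$. It preserves local equivalences, as one sees by filtering $W$ by degree. The map $\zeta$ induces $\mu_C:\DD C\to C$. The augmentation of $W$ and the operation \eqref{eq:m} induce maps $\mu_A$, $\mu_E$ and $\mu_B$ in the same way. On $A$ that operation is the product, so $q$, $r$ and $\iota$ all commute with these maps. Hence $g\mu_B$ and $\mu_C\DD(g)$ agree after composition with the local equivalence $\DD(r)$. As $C$ is local, $g\mu_B=\mu_C\DD(g)$.

View $y$ as a map $k[d]\to C$, and choose a cycle $b:k[d]\to B$ with $gb=y$ in $\D(k)$. The complex $\DD(k[d])$ is free on the elements $e_j$, and its differential is divisible by $p$. Because the operation on $B$ is strictly invariant, $\mu_B\DD(b)$ factors through the augmentation $\DD(k[d])\to k[pd]$. So the chain map
\[\DD(k[d])\to C,\qquad e_j\mapsto\zeta(e_j\otimes y^{\otimes p}),\]
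which represents $\mu_C\DD(y)=g\mu_B\DD(b)$, is homotopic to a map that kills $e_j$ for all $j>0$. Since $pC=0$, homotopic maps take homologous values on each $e_j$. Thus $\delta_j(y)=0$, and so $\delta_j(x)=0$, for all $j>0$. Now apply \eqref{eq:P0}.
\end{proof}

\subsection{Proof of Theorem \ref{main:classification}}

We first pass from the vanishing of Frobenius to the vanishing of cohomology.

\begin{proof}[Proof of Theorem \ref{thm:necessary}(2)]
Call a finitely generated $k'$-module \emph{good} if every direct sum of copies of it has connective localization. By Lemmas \ref{lem:base} and \ref{lem:free}, it suffices to show that $k'$ is good. Good modules are closed under extensions, and every finitely generated module has a finite filtration with quotients of the form $k'/\p$. So, if $k'$ is not good, we may choose $\p$ maximal such that $D=k'/\p$ is not good.

By (F) there is a nonzero $D$-linear map $\phi:F_*D\to D$. After precomposing with multiplication by an element of $F_*D$, we may assume that $c=\phi(1)\neq0$. Let $V$ be a free $D$-module with basis $\{t_\alpha\}$, and let $A_0$ be the polynomial ring over $D$ on this basis. Define a $D$-linear map $\psi:F_*A_0\to V$ by $\psi(at_\alpha^p)=\phi(a)t_\alpha$ for $a\in D$, and by zero on multiples of all other monomials. The composite
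\begin{equation}\label{eq:split}
V\hookrightarrow A_0\xrightarrow{\ F\ }F_*A_0\xrightarrow{\ \psi\ }V
\end{equation}
is multiplication by $c$.

For each prime ideal $\q$ of $D$, the Frobenius powers of the ideals $\q^n$ are cofinal among the powers of $\q$. So there is a natural isomorphism $TF_*\cong F_*T$, compatible with the unit of $T$. Under it, $T$ carries the Frobenius of an algebra $A'$ to the Frobenius of $TA'$. Apply $T^{\bullet+1}$ to \eqref{eq:split}. By Proposition \ref{prop:frobenius} and Lemma \ref{lem:flat}, multiplication by $c$ is zero on $H^i(LV)$ for $i>0$.

On the other hand, $D/cD$ is good by the maximality of $\p$. The exact sequence
\[H^i(LV)\xrightarrow{\ c\ }H^i(LV)\to H^i(L(V/cV))=0\]
shows that multiplication by $c$ is surjective for $i>0$. Hence $H^i(LV)=0$, and $D$ is good after all.
\end{proof}

\begin{lemma}\label{lem:F}
A noetherian ring $k$ satisfies \textup{(F)} if it is essentially of finite type over $\Z$ or a field, if it is complete local, or if each $k/pk$ has finite Frobenius.
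\end{lemma}

\begin{proof}
The Krull dimension of $k/pk$ is finite in each case; for the last see \cite{kunz}. In the last case $F_*D$ is finitely generated and torsion-free, so it has a nonzero linear functional.

In the other cases, Noether normalization or Cohen's structure theorem shows that $D$ is a localization of a domain $D_1$ that is finite over a polynomial or power series ring $D_0$ over a field. The Frobenius of $D_0$ has a splitting $\phi_0:F_*D_0\to D_0$, defined coefficientwise from one for the field. Choose a nonzero $D_0$-linear map $\tau:D_1\to D_0$. Its image contains $a^p$ for some $a\neq0$, so $\phi_0\circ F_*\tau\neq0$. The adjoint is a nonzero $D_1$-linear map $F_*D_1\to\Hom_{D_0}(D_1,D_0)$. Its target is finitely generated and torsion-free of rank one, so embeds in $D_1$. Now localize.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:classification}]
Suppose that $L$ is monoidal and connective at all primes in $\Pi=\Pi(P)$. The stabilizer of a simplex of $P(n)$ fixes its vertices, so its order is invertible in $k[1/\Pi]$. The chains on $P(n)$ with coefficients in $k[1/\Pi]$ thus form a bounded below complex of projective $k[1/\Pi][\Sigma_n]$-modules. So $P$ becomes $\Sigma$-cofibrant over $k[1/\Pi]$, and Theorem \ref{main:sufficient} applies.

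The converse is Theorem \ref{thm:necessary} with $k'=k/pk$. For the commutative operad, $\Pi(P)$ contains all primes, so the assertion about arbitrary operads follows from Theorem \ref{main:sufficient}.

Finally, suppose that $L$ is smashing, so that $LN\simeq Lk\lotimes N$, and that $L$ preserves $P$-algebras. Do not assume (F). Let $p\in\Pi(P)$ and $pN=0$. For each prime ideal $\q$, the completion $\widehat{k_\q}$ is flat over $k$, and $\widehat{k_\q}/p$ satisfies (F) by Lemma \ref{lem:F}. By Theorem \ref{thm:necessary},
\[H^i(LN)\otimes\widehat{k_\q}\cong H^i(L(N\otimes\widehat{k_\q}))=0\qquad(i>0).\]
Since this holds for all $\q$, the complex $LN$ is connective.
\end{proof}

\section{Applications}\label{sec:applications}

Throughout this section $k$ is an arbitrary noetherian ring.

\subsection{Open subschemes}

For an open subset $U\subset\Spec k$, the localization $L_U$ is the smashing localization $R\Gamma(U,-)$. Write $U_p$ for the fiber of $U$ over $\Spec\F_p$.

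\begin{corollary}\label{cor:open}
Let $P$ be a simplicial operad. Then $L_U$ preserves $P$-algebras if and only if $U_p$ is affine for every $p\in\Pi(P)$. It preserves algebras over all operads in $\Ch(k)$ if and only if every $U_p$ is affine.
\end{corollary}

\begin{proof}
Every quasi-coherent sheaf on $U_p$ is the restriction of a $k/pk$-module. By Serre's criterion, $L_U$ is connective at $p$ if and only if $U_p$ is affine. Now use Theorems \ref{main:sufficient} and \ref{main:classification}.
\end{proof}

\begin{example}
Restriction to the punctured plane over $\F_p$ preserves $E_\infty$-algebras but not commutative algebras. This is a non-equivariant counterpart of Hill's example. In contrast, restriction to the complement $U$ of the point $(p,x)$ in $\Spec\Z[x]$ preserves algebras over every operad, even though $H^1(U,\mathcal O)\neq0$.
\end{example}

\subsection{Rings of low dimension}

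In \cite[Section 7.3]{white}, preservation for all operads is obtained over fields of characteristic zero. We can determine all noetherian rings for which it holds.

\begin{corollary}
The following are equivalent.
\begin{enumerate}
\item Every monoidal localization of $\Ch(k)$ preserves algebras over every operad.
\item Every monoidal localization of $\Ch(k)$ preserves commutative differential graded algebras.
\item $\dim k/pk\leq1$ for every prime $p$.
\end{enumerate}
In particular, these statements hold for $\Z$, for $\Z[x]$, and for every Dedekind domain.
\end{corollary}

\begin{proof}
Clearly (1) implies (2). Suppose that $k/pk$ has a prime ideal $\q$ of height two, and let $U$ be the complement of its closure in $\Spec k$. Then $H^1(U_p,\mathcal O)_\q\cong H^2_\q((k/pk)_\q)$, which is nonzero by Grothendieck's non-vanishing theorem. So $U_p$ is not affine, and (2) fails by Corollary \ref{cor:open}.

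Assume (3). By Theorem \ref{main:sufficient}, Lemma \ref{lem:free} and prime filtrations, it suffices to show that $L_SV$ is connective when $V$ is a free module over a domain $D$ of dimension at most one and $S\subset\Spec D$. If $(0)\notin S$, then $S$ consists of maximal ideals. The map $V\to TV$ of flat modules is an isomorphism modulo each of them, so $L_SV=TV$.

If $(0)\in S$, let $K$ be the fraction field. The module $(V\otimes K)/V$ is the direct sum of its $\m$-primary parts, for $\m$ maximal. Let $V'/V$ be the sum of the parts with $\m\notin S$, which is acyclic. The modules $V\otimes K$ and $(V\otimes K)/V'$ are local, because $\Ext^*(D/\m,-)$ vanishes on them for $\m\notin S$. So $L_SV=V'$.
\end{proof}

\subsection{A non-smashing localization}

For localizations that are not smashing, the answer can depend on the cardinality of the ground field.

\begin{example}
Let $k=\ell[x,y]$, where $\ell$ is a field of characteristic $p$, and let $K$ be its fraction field. Let $S$ be the set of nonzero prime ideals. Then $L_SN$ is the cone of $\RHom(K,N)\to N$, so $H^i(L_SN)=\Ext^{i+1}(K,N)$ for $i\geq1$. Thus $L_S$ is connective at $p$ exactly when $K$ has projective dimension at most one. By a theorem of Kaplansky \cite{kaplansky}, this happens exactly when $\ell$ is countable. Theorem \ref{main:classification} shows that $L_S$ preserves algebras over every operad if $\ell$ is countable, and fails to preserve commutative differential graded algebras if $\ell$ is uncountable.
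\end{example}

\end{document}
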